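# Existence of static axially symmetric particle-like solutions in SU(2) Yang-Mills-dilaton theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For winding number $n\ge2$, the evidence for static axially symmetric non-abelian solutions of $SU(2)$ Yang-Mills-dilaton theory has consisted of numerical solutions and truncated expansions. Here we prove that for every $n$ there are infinitely many such solutions which are smooth on all of space, reflection symmetric and of finite energy. They converge to the abelian monopole with $n$ units of charge.

## I. Introduction

Kleihaus and Kunz found numerically sequences of static axially symmetric solutions with winding number $n>1$ in Yang-Mills-dilaton (YMD) theory [1] and in Einstein-Yang-Mills-dilaton (EYMD) theory [2]. They observed that each sequence approaches an abelian monopole. Regular local gauges for these solutions were studied in [3].

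Hannibal argued, in the original version of [4], that all particle-like solutions of this type are embedded abelian. Kleihaus and Kunz replied with a non-abelian asymptotic solution for $n=2$, valid through order $1/r^2$ [5], and then gave expansions for $n=2,3,4$ [6]. Such expansions remove the alleged obstruction, but they do not show that an exact solution exists.

For $n=1$ the spherically symmetric YMD solutions [7] are known rigorously from the theory of ordinary differential equations [8]. To our knowledge there is no existence proof for any $n\ge2$. We give one for YMD theory. With both coupling constants equal to one, the energy in the units of [1] is

$$E=\frac1{8\pi}\int\mathcal E\,d^3x,\qquad \mathcal E=|\nabla\Phi|^2+\mu,\qquad \mu=e^{2\Phi}\,{\rm Tr}\,F_{ik}F_{ik}. \tag{1}$$

**Theorem.** *For every integer $n\ge1$ there is an infinite sequence $(A_j,\Phi_j)$ of gauge-inequivalent static solutions with the following properties.*

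*(i) They are smooth on $\mathbb R^3$, $\Phi_j$ vanishes at infinity, and $0<E\le n$.*

*(ii) Off the $z$-axis they are gauge equivalent to the ansatz (2) with winding number $n$, with $H_1,H_3$ odd and $H_2,H_4,\Phi$ even under $\theta\to\pi-\theta$.*

*(iii) Their holonomy group is $SU(2)$, so they are not embedded abelian. For $n\ge2$ they are not spherically symmetric.*

*(iv) As $j\to\infty$, $E\to n$. Moreover $\nabla\Phi_j$ converges in $L^2$, and the energy density in $L^1$, to those of the abelian monopole of charge $n$.*

Several ideas are borrowed. The variational scheme follows Clark's theorem as refined by Kajikiya and by Liu and Wang [9]. Their Palais-Smale hypothesis is not available here, so we use Struwe's monotonicity trick [10] and include deformations of space among the variations, as in min-max theory for minimal surfaces [11]. Monotonicity formulas and defect measures are familiar from Yang-Mills fields, harmonic maps and the Liouville equation [12]. Convex functions on the hyperbolic plane are a standard tool for axially symmetric fields [13].

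The main new step is a sharp regularity statement: a limit of approximate solutions with energy at most $n$ is either smooth or the abelian monopole.

## II. Axially symmetric ansatz

### A. Reduced energy

We use the ansatz of [5,14],

$$A=\tfrac12\Big\{\Big[\frac{H_1}{r}dr+(1-H_2)d\theta\Big]\tau^n_\varphi-n\sin\theta\,\big[H_3\tau^n_r+(1-H_4)\tau^n_\theta\big]d\varphi\Big\}. \tag{2}$$

Here $\tau^n_r,\tau^n_\theta,\tau^n_\varphi$ are the Pauli matrices contracted with the spherical unit vectors at the angles $(\theta,n\varphi)$. On the half-plane $\Pi=\{(\rho,z):\rho>0\}$ put

$$a=H_2\,d\theta-H_1\frac{dr}r,\qquad \psi=\cos\theta+(H_3+iH_4)\sin\theta,$$

and write $D=d-ia$, $da=b\,d\rho\wedge dz$, $f=|\psi|$, $\sigma=e^{2\Phi}/\rho$. Then

$$\mu=e^{2\Phi}\big(b^2+n^2|D\psi|^2/\rho^2\big). \tag{3}$$

The residual gauge transformations are $(a,\psi)\to(a+d\Gamma,e^{i\Gamma}\psi)$. Since the ansatz is the fixed set of a compact symmetry group, the reduced equations imply the full equations off the axis.

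Reflection symmetry means that $\Phi$, $a_z$, ${\rm Im}\,\psi$ are even in $z$, while $a_\rho$, ${\rm Re}\,\psi$ are odd. Thus $\psi(\rho,0)=iw(\rho)$ with $w$ real. The map $\iota(\Phi,a,\psi)=(\Phi,-a,\bar\psi)$ preserves $E$ and reverses $w$. It fixes the singular abelian monopole

$$a=0,\qquad\psi=\cos\theta,\qquad\Phi=-\ln(1+n/r),\qquad E=n. \tag{4}$$

We shall use three standard facts.

* Moser's inequality [15] gives, for a disc $\Omega$ and $v\in H^1_0(\Omega)$,
$$\int_\Omega e^{m|v|}\le C|\Omega|\exp\Big(\frac{m^2}{16\pi}\int_\Omega|\nabla v|^2\Big). \tag{5}$$
For $v\in H^1(\Omega)$ with mean $\bar v$, the mean of $e^{m|v-\bar v|}$ is therefore bounded in terms of $m$ and $\int|\nabla v|^2$.
* Onofri's inequality [16] states that $\ln\langle e^v\rangle\le\langle v\rangle+\frac14\langle|\nabla v|^2\rangle$ for means over the unit sphere.
* The axis has zero capacity in $\mathbb R^3$. That is, any segment can be cut out by cutoff functions of arbitrarily small $H^1$ norm.

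### B. Condition on the $z$-axis

Let $\mathcal C$ consist of the reflection symmetric $u=(\Phi,a,\psi)$ which are smooth on $\Pi$, have $E<\infty$ and $\Phi\in L^6(\mathbb R^3)$, and satisfy $e^\Phi(1-f)/\rho\to0$ at each axis point other than the origin. Convergence in $\mathcal C$ means convergence in $C^1_{\rm loc}(\Pi)$ together with $L^1$ convergence of $\mathcal E$. The monopole belongs to $\mathcal C$.

Choose a smooth function $T\le2$ with $0\le T'\le1$ and $T(x)=x$ for $x\le1$. The truncation $(\Phi,\psi)\to(T(\Phi),T(f)\psi/f)$ is continuous on $\mathcal C$, commutes with $\iota$, and increases neither $\mathcal E$ nor $|w|$. It enforces

$$\Phi\le2,\qquad f\le2. \tag{6}$$

We need a form of the axis condition which survives weak limits. For a function $g$ with $g(1)=1$ and $|g'|\le1$, define

$$X=\rho e^{-\Phi},\quad Z=n(1-g(f)),\quad B=\ln\frac{X^2+Z^2}{X},\quad \Lambda=B-\ln\rho. \tag{7}$$

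Then $\Lambda+\Phi=\ln(1+Z^2/X^2)\ge0$. For the hyperbolic metric $(dX^2+dZ^2)/X^2$, $B$ is a Busemann function, so it is convex and has unit gradient. The inequality $|\nabla B|^2\le(|\nabla X|^2+|\nabla Z|^2)/X^2$ gives

$$|\nabla\Lambda|^2+\frac2\rho\,\partial_\rho(\Lambda+\Phi)\le\mathcal E .$$

For $u\in\mathcal C$ the function $\Lambda+\Phi$ vanishes on the axis, and integration yields

$$\int|\nabla\Lambda|^2d^3x\le8\pi E. \tag{8}$$

Conversely, suppose that $\nabla\Phi,\nabla\Lambda\in L^2$ for $g(f)=f$. Along almost every ray $z={\rm const}$, and almost every semicircle about a given axis point, the Schwarz inequality gives $|\Phi|+|\Lambda|=O(|\ln\rho|^{1/2})$. Since $|Z|\le Xe^{(\Lambda+\Phi)/2}$, we have $f\to1$ at the axis along these curves.

### C. Flux through spheres

Let $(r,\theta)$ be centred at any axis point $x_0$. Brackets denote spherical means, $t=\ln r$, and a dot denotes $\partial_t$. Define

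$$y=\langle\Phi\rangle-\ln\frac rn,\qquad p=\langle\dot\Phi\rangle=1+\dot y,\qquad G=\langle(\partial_\theta\Phi)^2\rangle,$$

$$P=\Big\langle\frac{n^2e^{2\Phi}|D_\theta\psi|^2}{\rho^2}\Big\rangle,\qquad K=r^2\langle\mu\rangle-P,\qquad J=\frac12\int_0^\pi|D_\theta\psi|\,d\theta .$$

Thus $K$ contains the terms $b^2$ and $|D_r\psi|^2$. The Schwarz inequality gives $J^2\le P\langle e^{-2\Phi}\rangle r^2/n^2$. By Onofri's inequality, and since $f=1$ at both poles, almost every sphere satisfies

$$J^2\le P\,e^{G-2y},\qquad \min f\ge1-J. \tag{9}$$

## III. Approximate solutions

### A. Weak limits

Let $u_j\in\mathcal C$ have bounded energy and satisfy (6). We pass to subsequences freely.

First, $\Phi_j\rightharpoonup\Phi$ in $L^6$ and $\nabla\Phi_j\rightharpoonup\nabla\Phi$ in $L^2$. By (5), $e^{\pm\Phi_j}\to e^{\pm\Phi}$ in $L^m_{\rm loc}(\Pi)$ for all finite $m$. Hence $b_j$ and $D\psi_j$ are bounded in $L^m_{\rm loc}(\Pi)$ for all $m<2$.

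We fix the gauge by taking for $a_j$ the Poincaré primitive of $b_j$, averaged smoothly and symmetrically over base points in a fixed disc. This operator is bounded from $L^m$ to $W^{1,m}$, $1<m<\infty$, on bounded convex domains containing the disc [17]. The gauge function is smooth and can be taken odd in $z$, so $w$ is unchanged.

Now $a_j$ and $\psi_j$ converge weakly in $W^{1,m}_{\rm loc}$ for $1<m<2$, and strongly in $L^m_{\rm loc}$ for all finite $m$. The traces $w_j$ converge in $L^2_{\rm loc}$. The fields $e^{\Phi_j}b_j$ and $e^{\Phi_j}D\psi_j$ converge weakly in $L^2_{\rm loc}$ to those of the limit $u$. Therefore $E(u)\le\liminf E(u_j)$. By (8) the limit has $\nabla\Lambda\in L^2$ for every $g$, so it obeys (9).

### B. Energy bounds

*A weak limit with $w\equiv0$ has $E\ge n$.* Centre the spheres at the origin. By (9), $J\ge1$ and $G+P\ge G+e^{2y-G}$. This is at least $e^{2y}$ for $y\le0$, and at least $1+2y$ for $y\ge0$. Put $\Xi=re^y$ in the first case and $\Xi=r(1+y)$ in the second. In both cases $\frac12(p^2+G+P)\ge d\Xi/dr$. Since $\Xi(0)=0$ and $\Xi(\infty)=n$,

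$$E\ge\frac12\int_0^\infty(p^2+G+P)\,dr\ge n .$$

Choose $e_1,e_2,\ldots\in C_c(0,\infty)$ such that only $w=0$ is orthogonal to all of them. Let $n-\epsilon_k$ be the infimum of $E$ over those $u\in\mathcal C$ which satisfy (6) and $\int we_i\,d\rho=0$ for $i\le k$. Taking a weak limit shows that $\epsilon_k\to0$.

*The monopole has infinitely many negative modes.* Perturb (4) by

$$\delta\psi=iv(r)Y(\theta),\qquad \delta a=v(r)\frac{Y'(\theta)}{\cos\theta}\,d\theta .$$

Here $Y$ is symmetric about $\pi/2$, vanishes near the poles, has $|Y'|\le2$, and equals $\sin\theta$ outside small neighbourhoods of the poles. The change of $E$ has no linear term, and its quadratic term is

$$\frac14\int e^{2\Phi}\Big(c_1v'^2-c_2\frac{v^2}{r^2}\Big)dr,$$

$$c_1=\int_0^\pi\Big(\frac{n^2Y^2}{\sin\theta}+\frac{Y'^2\sin\theta}{\cos^2\theta}\Big)d\theta,\qquad c_2=2n^2\int_0^\pi\frac{YY'}{\cos\theta}\,d\theta .$$

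As the neighbourhoods shrink, $c_2/c_1\to2n^2/(n^2+1)\ge1$, which exceeds the Hardy constant $1/4$. Since $e^{2\Phi}\to1$ at infinity, the form is negative on infinitely many $v$ with disjoint compact supports in $r>2$.

Call a continuous map $\gamma:S^k\to\mathcal C$ odd if $\gamma(-s)=\iota\gamma(s)$. A small sphere in the span of $k+1$ of these modes gives an odd map with $\max E<n$ and with $w=0$ for $\rho<2$.

### C. Min-max construction

Fix $q_0\in(0,1)$ and a non-negative $\kappa\in C_c^\infty(1,2)$ with integral one. Put

$$q=\int\kappa w^2d\rho,\qquad I_\lambda=E+\lambda(q-q_0)_+^2,\qquad0\le\lambda\le1 .$$

The vacuum has $q=1$ and the monopole has $q=0$.

A variation $v=(\zeta,\alpha,\xi,V)$ sends $u$ to the pullback $u_v$ of $(\Phi+\zeta,a+\alpha,\psi+\xi)$ under $x\to x+V(x)$. All components are smooth and respect the axial and reflection symmetries. The fields $\alpha,\xi$ have compact support in $\Pi$. The fields $\zeta,V$ have compact support in $\mathbb R^3$, and $V$ has no azimuthal component. We use the gauge invariant norm

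$$\|v\|_u=\sup|\zeta|+\sup|\xi|+\|V\|_{C^2}+\Big[\int\Big(|\nabla\zeta|^2+e^{2\Phi}|d\alpha|^2+e^{2\Phi}\frac{|\alpha|^2+|D\xi|^2}{\rho^2}\Big)d^3x\Big]^{1/2}.$$

Small variations preserve $\mathcal C$. Suppose that (6) holds and $E(u)\le n+1$. Expanding (3) and changing the integration variable gives, for small $\|v\|_u$,

$$|I_\lambda(u_v)-I_\lambda(u)-\delta I_\lambda(u)v|\le C\|v\|_u^2, \tag{10}$$

with $C$ independent of $u$. For fixed $v$, both $\|v\|_u$ and $\delta I_\lambda(u)v$ are continuous in $u$. We write $\|\delta I_\lambda(u)\|$ for the dual norm.

*There is a sequence $u_j\in\mathcal C$ satisfying (6) such that*

$$\|\delta E(u_j)\|\to0,\qquad\lim E(u_j)\le n,\qquad\lim q(u_j)\le q_0, \tag{11}$$

*and such that either $\lim E(u_j)<n$ or $\lim q(u_j)=q_0$.*

To prove this, fix $k$ and let $c(\lambda)=\inf_\gamma\max I_\lambda\circ\gamma$, where $\gamma$ runs over the odd maps on $S^k$. Truncation and the Borsuk-Ulam theorem give $c(\lambda)\ge n-\epsilon_k$. The negative modes give $c(\lambda)<n$. Since $c$ is nondecreasing, there is a $\lambda\in(0,1)$ with $c'(\lambda)\le\epsilon_k$.

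Choose truncated odd maps $\gamma_j$ with $\max I_{\lambda+1/j}\circ\gamma_j\le c(\lambda+1/j)+\epsilon_k/j$. Let $M_j\subset S^k$ be the nonempty compact set where $I_\lambda\circ\gamma_j\ge c(\lambda)-\epsilon_k/j$. Subtracting these inequalities, we find for large $j$

$$(q-q_0)_+^2\le4\epsilon_k\quad\text{on }\gamma_j(M_j). \tag{12}$$

Suppose that $\|\delta I_\lambda\|>c_0>0$ on $\gamma_j(M_j)$ for infinitely many $j$. A finite partition of unity, symmetrized under $s\to-s$, then gives an $\iota$-equivariant family $v(s)$ with

$$\|v(s)\|\le\chi(s),\qquad\delta I_\lambda\,v(s)\le-c_0\chi(s),$$

where $0\le\chi\le1$ and $\chi=1$ on $M_j$. Apply a small multiple of $v(s)$, independent of $j$. By (10) this raises $I_\lambda$ nowhere and lowers it on $M_j$ by a fixed amount. For large $j$ the new odd map has maximum below $c(\lambda)$, which is impossible.

Thus for each $k$ there is a sequence obeying (12), with $\|\delta I_\lambda\|\to0$ and $\limsup E<n$. If for some $k$ infinitely many of its members have $q\le q_0$, these satisfy (11) with $\lim E<n$. Otherwise choose for each $k$ a member with $q>q_0$, $E<n$ and $\|\delta I_\lambda\|<1/k$. By (12), $q\to q_0$ and $\|\delta E\|\le1/k+C\sqrt{\epsilon_k}\to0$. This proves the claim.

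## IV. Solutions away from the $z$-axis

### A. Field equations

In Sections IV and V, $u$ is the weak limit of any sequence in $\mathcal C$ satisfying (6) and (11). Test fields need not be reflection symmetric, because only their symmetric part contributes. The convergence in Section III A gives

$$\int_\Pi\sigma\,(D\psi,D\xi)=0,\qquad\int_\Pi\sigma\big[\rho^2b\;{\rm curl}\,\alpha-n^2(D\psi,i\psi)\cdot\alpha\big]=0, \tag{13}$$

where $(\,,)$ is the real scalar product on $\mathbb C$.

The second equation shows that $h=\sigma\rho^2b$ obeys $|\nabla h|\le2n^2\sigma|D\psi|$. Hence $h\in H^1_{\rm loc}$, and compactly supported $\alpha\in W^{1,3/2}$ are admissible. In the first equation every bounded, compactly supported $\xi$ with $\sigma^{1/2}D\xi\in L^2$ is admissible. To see this, multiply $\xi$ by $\min\{1,(2+\Phi/L)_+\}$, which puts it in $H^1$, and let $L\to\infty$.

For $\eta\in C_c^\infty(\Pi)$ the variations $\xi=\eta\psi_j$ and $\alpha=\eta a_j$ have bounded norm. They express $\int\eta\sigma_j|D\psi_j|^2$ and $\int\eta\sigma_j\rho^2b_j^2$, up to $o(1)$, as integrals of weakly convergent fields against strongly convergent ones. The same identities hold for $u$ by (13). So $e^{\Phi_j}D\psi_j$ and $e^{\Phi_j}b_j$ converge strongly in $L^2_{\rm loc}(\Pi)$.

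The variations $\zeta$ show that $\mu_j\rightharpoonup\Delta\Phi$ as measures on $\mathbb R^3$. Since $\nabla\Phi\in L^2$ and the axis has zero capacity, this measure gives no mass to the axis. Thus $\mu_j\to\mu$ in $L^1_{\rm loc}(\mathbb R^3)$, and

$$\Delta\Phi=\mu\ \text{ on }\mathbb R^3,\qquad p=\frac1{4\pi r}\int_{B_r}\mu, \tag{14}$$

where $B_r$ is the ball about $x_0$.

We have not shown that $\nabla\Phi_j$ converges strongly. We therefore write $\partial_i\Phi_j\partial_k\Phi_j\rightharpoonup\partial_i\Phi\,\partial_k\Phi+\nu_{ik}$, where $\nu$ is a positive semidefinite matrix of measures. The variations $V$ give $\int S_{ik}\partial_iV_k=0$, with

$$S_{ik}=(\mathcal E+{\rm tr}\,\nu)\delta_{ik}-2\partial_i\Phi\,\partial_k\Phi-2\nu_{ik}-4e^{2\Phi}{\rm Tr}F_{il}F_{kl}. \tag{15}$$

The total mass of $\mathcal E+{\rm tr}\,\nu$ is at most $8\pi n$. Taking $V=x$, cut off at large distance, gives the virial relation

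$$\int|\nabla\Phi|^2+{\rm tr}\,\nu(\mathbb R^3)=\int\mu\le4\pi n. \tag{16}$$

### B. Local estimates

The equations are invariant under $x\to x/\rho_0$, $\Phi\to\Phi-\ln\rho_0$. We use this to move a given point of $\Pi$ to $\rho=1$, and denote by $\Omega(d)$ the disc of radius $d$ about it. Let $\bar\Phi$ be the mean over $\Omega(1/10)$, and let $\int_{\Omega(1/10)}\mathcal E\,d\rho\,dz\le L$.

*There are $C,\gamma>0$, depending only on $L$ and $n$, such that for all discs $\Omega_d\subset\Omega(1/20)$ of radius $d$,*

$$\int_{\Omega_d}\mu\le Cd^{2\gamma},\qquad\sup_{\Omega_d}|\Phi-\bar\Phi|\le C,\qquad \mathop{\rm osc}_{\Omega_d}f\le Ce^{-\bar\Phi}d^\gamma. \tag{17}$$

We work in the Coulomb gauge on $\Omega(1/10)$, where $\|a\|_{W^{1,m}}\le C\|b\|_{L^m}$. By (5), $e^{\bar\Phi}a$ and $e^{-\bar\Phi}h$ are bounded in $W^{1,m}$ for $m<2$, and hence in every $L^m$ with $m$ finite. So $e^{2\Phi}(|a|^2+b^2)$ is bounded in $L^2$.

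Let $\psi_0$ be the mean of $\psi$ on the annulus $\mathcal A=\Omega_{2d}\setminus\Omega_d$. Testing (13) with $\xi=\eta^2(\psi-\psi_0)$ gives

$$\int_{\Omega_d}\sigma|D\psi|^2\le\frac C{d^2}\int_{\mathcal A}\sigma|\psi-\psi_0|^2+Cd .$$

On $\mathcal A$ we have $\|\psi-\psi_0\|_4\le C\|\nabla\psi\|_{4/3}$, and $\|\sigma\|_2\|\sigma^{-1}\|_2\le Cd^2$ by (5). By Hölder's inequality the first term on the right is at most $C\int_{\mathcal A}\sigma|\nabla\psi|^2$. Therefore

$$\int_{\Omega_d}\mu\le C\int_{\mathcal A}\mu+Cd .$$

The hole-filling iteration [18] gives the first bound in (17), uniformly away from the boundary of $\Omega(1/10)$. By (14), $\Phi$ is then Hölder continuous and obeys the second bound. The third follows from $|\nabla f|\le|D\psi|$ and Morrey's lemma.

With Hölder continuous $\sigma$, standard elliptic theory [18] shows that $u$ is smooth on $\Pi$, and real analytic in the Coulomb gauge.

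## V. Regularity on the $z$-axis

### A. A monotone function

For an axis point $x_0$ define the scale invariant functions

$$\Theta(r)=\frac1{4\pi r}\int_{B_r}(\mathcal E+{\rm tr}\,\nu),\qquad W=\Theta-2-2y .$$

Using $V=\eta(r)(x-x_0)$ with (15), we obtain an identity of measures in $t$,

$$\Theta-2p=\Theta+\dot\Theta-2\langle\dot\Phi^2\rangle-2K-2\nu_r .$$

Here $\nu_r\ge0$ is the contribution of $\nu_{rr}$. Consequently

$$\dot W=2\langle(\dot\Phi-1)^2\rangle+2K+2\nu_r\ge0,\qquad\dot\Theta\ge-2p. \tag{18}$$

Since ${\rm tr}\,\nu\ge\nu_{rr}$, we also have $\Theta+\dot\Theta\ge\langle\dot\Phi^2\rangle+G+P+K+\nu_r$. Inserted in the same identity, this gives $W+\dot W/2\ge G+P-1-2y$. With (9) we find, for almost every $r$,

$$2\ln J+(P-1-\ln P)\le W+\tfrac12\dot W. \tag{19}$$

At infinity $W-2\ln(r/n)\to-2$. We integrate (18) inwards, using

$$\frac{(1-p)^2}r+\frac{p^2}n=\frac1{r+n}+\frac{r+n}{rn}\Big(p-\frac n{r+n}\Big)^2 .$$

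The result is

$$-\tfrac12W(0^+)\ge\int K\,dt+\int\frac{r+n}{rn}\Big(p-\frac n{r+n}\Big)^2dr+\Big(1-\frac1n\int p^2dr\Big). \tag{20}$$

The last bracket is non-negative, because $4\pi\int p^2dr\le\int|\nabla\Phi|^2\le4\pi n$ by (16). Hence $W(0^+)\le0$.

*If $W(0^+)=0$, then $u$ is the monopole.* In this case all three terms in (20) vanish. So $\Phi$ is radial and equals $-\ln(1+n/r)$, and $x_0=0$ by reflection symmetry. Since $K=0$, there is a gauge with $a=0$ and $\psi=\psi(\theta)$. Then (13) gives $\psi=\psi_1+\psi_2\cos\theta$ with constants $\psi_1,\psi_2$. Equation (14) gives $|\psi_2|=1$, and $f=1$ at both poles gives $\psi_1=0$.

For the rest of this section we assume that $u$ is not the monopole. Then $W(0^+)<0$ at every axis point. A strict upper bound on $W$ at one radius persists for nearby centres at a slightly smaller radius. For distant centres $W(1)\to-2-2\ln n$. By compactness and monotonicity there are $\delta\in(0,1/10)$ and $r_1>0$ with

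$$W(r)\le-10\delta\qquad\text{for all }x_0\text{ and all }r\le r_1. \tag{21}$$

From now on constants may depend on $u$, but not on $x_0$.

### B. Oscillation of the gauge field

We have no bound on $\Theta$ yet, so we need an estimate which is uniform in $\Theta$. Rescale a point $(\rho_0,z_0)$ as in Section IV B. Evaluate $W$, $\Theta$ and $\langle\Phi\rangle$ at the centre $(0,z_0)$ and the rescaled radius $11/10$. We show that

$$\mathop{\rm osc}_{\Omega(1/40)}f\le C\exp\Big(\frac W2-\frac\Theta{100}\Big). \tag{22}$$

The solid torus generated by $\Omega(1/10)$ lies in the ball and has $\rho\ge9/10$. Hence $\int_{\Omega(1/10)}\mathcal E\,d\rho\,dz\le\frac{22}9\Theta$.

Split $\Phi$ on this disc into a harmonic function of $(\rho,z)$ and a function in $H^1_0$. By the Poincaré and trace inequalities, the harmonic part differs from $\langle\Phi\rangle$ by at most $C\sqrt\Theta$ on $\Omega(1/20)$. To the other part we apply (5) with $m=5$, noting that $\frac5{16\pi}\cdot\frac{22}9<0.2432$. For an upper bound on $\Phi$ we use that it is subharmonic in $\mathbb R^3$. On $\Omega(1/20)$ this gives

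$$N:=\|e^{-\Phi}\|_5\le Ce^{-\langle\Phi\rangle+0.244\,\Theta},\qquad M:=\sup e^\Phi\le e^{\langle\Phi\rangle+C\sqrt\Theta}.$$

In the Coulomb gauge on $\Omega(1/20)$, the Hölder and Sobolev inequalities yield

$$\|b\|_{10/7}+\|a\|_5+\|\nabla\psi\|_{10/7}\le CN\sqrt\Theta .$$

So there is a circle, of radius between $1/40$ and $1/20$, on which $|\psi-\psi_0|\le k_0:=CN\sqrt\Theta$ for a constant $\psi_0$ with $|\psi_0|\le2$.

For $k>k_0$ let $\mathcal A_k$ be the set inside this circle where $|\psi-\psi_0|>k$. Put $\xi=(1-k/|\psi-\psi_0|)(\psi-\psi_0)$ on $\mathcal A_k$, and $\xi=0$ elsewhere. Pointwise we have $|D\xi|^2\le(D(\psi-\psi_0),D\xi)$, and $D\psi_0=-ia\psi_0$. Thus (13) gives

$$\int\sigma|D\xi|^2\le4\int_{\mathcal A_k}\sigma|a|^2\le CM^2N^2\Theta\,|\mathcal A_k|^{3/5}.$$

For $l>k$ it follows that

$$(l-k)|\mathcal A_l|^{1/5}\le\|\xi\|_5\le C\big\|\nabla|\xi|\big\|_{10/7}\le CMN^2\sqrt\Theta\,|\mathcal A_k|^{3/10}.$$

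Since $3/10>1/5$, Stampacchia's iteration [18] gives $|\psi-\psi_0|\le k_0+CMN^2\sqrt\Theta$ inside the circle. This is at most $Ce^{-\langle\Phi\rangle+0.49\,\Theta}$. Finally $-\langle\Phi\rangle=(W-\Theta)/2+{\rm const}$, which proves (22).

As a consequence, *there is a $c>0$ such that $f$ varies by less than $\delta$ on the disc of radius $c\rho$ about any point with $\rho\le r_1/2$.* For large $\Theta$ this follows from (21) and (22). For bounded $\Theta$ it follows from (17), since (21) then bounds the rescaled $e^{-\bar\Phi}$.

### C. Absence of zeros near the axis

Where $f>0$, put $\beta=a-d\arg\psi$ and

$$\mu_1=e^{2\Phi}\big(b^2+n^2f^2|\beta|^2/\rho^2\big),\qquad\text{so that}\qquad\mu=\mu_1+n^2|\nabla f|^2/X^2 .$$

Testing (13) with $\alpha=\omega^2\beta$ gives

$$\int\mu_1\omega^2\,d^3x\le2\int e^{2\Phi}|b|\,|\beta|\,\omega|\nabla\omega|\,d^3x. \tag{23}$$

This holds for every bounded $\omega\ge0$ with $\rho|\nabla\omega|$ bounded and $f\ge\delta$ on its support. Cutoffs at the axis and at infinity cost nothing in the limit, because $2e^{2\Phi}|b||\beta|\le\rho\mu_1/(nf)$ and $\mu$ is integrable.

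In (7) now choose a smooth $g$ which is constant on $[0,\delta]$ and equals $f$ for $f\ge3\delta$. Off the axis $\Delta\ln\rho=0$, so the convexity of $B$ gives

$$\Delta\Lambda\ge X\partial_XB\,\Big(\frac{|\nabla Z|^2}{X^2}-\mu\Big)+X^2\partial_ZB\;\nabla\cdot\frac{\nabla Z}{X^2}.$$

Here $|X\partial_XB|\le1$ and $|X^2\partial_ZB|\le2n$. By (13),

$$\nabla\cdot(X^{-2}\nabla Z)=-nX^{-2}\big(g''|\nabla f|^2+g'f|\beta|^2\big).$$

Therefore

$$\Delta\Lambda\ge-C\mu_1\mathbf 1_{\{f\ge3\delta\}}-C\mu\,\mathbf 1_{\{f<3\delta\}}. \tag{24}$$

Since $\nabla\Lambda\in L^2$ and the axis has zero capacity, (24) holds in distributions on all of $\mathbb R^3$.

Take a unit interval in $t$ within $r\le r_1/4$, and let $\mathcal W$ be the increase of $W$ over it. Let $\eta(t)\ge0$ be a translate of a fixed bump function, supported in the interval. We test (24) with $\eta^2/r$ and estimate the three resulting terms.

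*Left side.* We have $\langle\dot\Lambda\rangle=\langle\dot B\rangle-1$. Since $B$ has unit gradient, (18) gives $\langle\dot B\rangle^2\le\dot W/2$. After division by $4\pi$, the left side is

$$-\int\eta^2dt+\int(\eta^2-2\eta\dot\eta)\langle\dot B\rangle dt\le-\int\eta^2dt+C\sqrt{\mathcal W}.$$

*Region $f<3\delta$.* On almost every sphere meeting this region, (9) gives $2\ln J\ge2\ln(1-3\delta)\ge-8\delta$. By (19) and (21),

$$P-1-\ln P+2\delta\le\dot W/2 .$$

Hence $\dot W\ge4\delta$ and $P\le\dot W+2\ln2$. So $r^2\langle\mu\rangle=P+K\le C\dot W$ on these spheres, and the region contributes at most $C\mathcal W$.

*Region $f\ge3\delta$.* By Section V B there is a cutoff $\chi$ on $\rho\le r_1/4$ with $\rho|\nabla\chi|\le C$, equal to $1$ where $f\ge3\delta$ and to $0$ where $f\le\delta$. Put $\omega=\chi\eta r^{-1/2}$. Then (23) and the Schwarz inequality give

$$\int\mu_1\omega^2\le C\int e^{2\Phi}b^2\rho^2|\nabla\omega|^2\le C\int K\,dt\le C\mathcal W .$$

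Together these estimates give $\int\eta^2dt\le C(\sqrt{\mathcal W}+\mathcal W)$. Thus $\mathcal W\ge c>0$ on every such interval, and $W(r)\le c\ln r+C$ for small $r$.

By (22), the oscillation of $f$ on discs of radius $\rho/40$ is now $O(\rho^{c/2})$. We sum this along the rays $z={\rm const}$, on almost all of which $f\to1$, and obtain $|1-f|\le C\rho^{c/2}$. In particular $f\ge7/8$ in a tube $\rho\le2r_2$.

### D. Continuity of the dilaton field

In (23) take the weight $\omega=\eta(\rho)(\rho+\epsilon)^{-3/4}$, in the manner of Agmon [19], where $\eta$ cuts off between $r_2$ and $2r_2$. Since $\rho|\nabla\omega|\le\frac34\omega+C$ and $nf\ge7/8$,

$$\int\mu_1\omega^2\le\frac67\int\mu_1\omega^2+C\int\mu_1\omega .$$

Letting $\epsilon\to0$, we find that $\mu_1\rho^{-3/2}$ is integrable over $\rho\le r_2$. Hence $\int_{B_r}\mu_1\le Cr^{3/2}$, and (24) gives

$$\langle\dot\Lambda\rangle\ge-Cr^{1/2}\qquad(r\le r_2). \tag{25}$$

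At $r=r_2$ the mean $\langle\Lambda\rangle$ is bounded above uniformly in $x_0$, because $\Lambda\le-\Phi+\ln(1+C/\rho^2)$. So $-\langle\Phi\rangle\le\langle\Lambda\rangle\le C$ for all smaller $r$. As $\langle\Phi\rangle$ increases to zero, it is bounded for all $r$, and $\int p\,dt\le C$. By (18), $\Theta$ is bounded. By (17), $\Phi$ is then bounded on $\mathbb R^3$.

With $\Phi$ bounded, the Schwarz inequality gives

$$\Lambda+\Phi\le CZ^2/\rho^2\le C\int_0^\rho\mu\,\rho'd\rho' .$$

The spherical mean is uniform in $z$, so (14) turns this into $\langle\Lambda+\Phi\rangle\le Cp$. On the other hand, put $Q(r)=\int_0^rp\,dr'/r'$. Then (25) and $\Lambda+\Phi\ge0$ give $\langle\Lambda+\Phi\rangle\ge Q-Cr^{1/2}$. Thus

$$\gamma Q\le\dot Q+Cr^{1/2}$$

for some $\gamma\in(0,1/4)$, which we take no larger than the exponent in (17). Integrating inwards from $r_2$ gives $Q\le Cr^\gamma$. Since $rp$ is nondecreasing, also $p\le Cr^\gamma$.

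For a disc of radius $d\le\rho/20$ centred at distance $\rho$ from the axis, this bound and (17) imply

$$\int_{\Omega_d}\mu\,d\rho\,dz\le C\min\{\rho^\gamma,(d/\rho)^\gamma\}\le Cd^{\gamma/2}.$$

A ball of radius $d>\rho/20$ lies in a ball of radius $21d$ centred on the axis. So every ball of radius $d\le1$ in $\mathbb R^3$ has $\int\mu\le Cd^{1+\gamma/2}$. By (14), $\Phi$ is uniformly Hölder continuous on $\mathbb R^3$. Being in $L^6$, it vanishes at infinity.

### E. Regular gauge

In the tube choose the gauge $\psi=fe^{i\theta}$. Then (2) becomes

$$A=\tfrac12\big[-\beta\,\tau^n_\varphi+n(1-f)\tau_3\,d\varphi\big]. \tag{26}$$

Since $\Phi$ is bounded, $\beta/\rho$ is square integrable in the tube. By Hardy's inequality, so is $(1-f)/\rho^2$. Let $\chi$ vanish near $0$ and equal $1$ on $[1,\infty)$. By (3), the field strengths of the smooth potentials $\chi(\rho/\epsilon)A$ converge to $F$ in $L^2$.

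Uhlenbeck's theorem [20] states that a connection on a three-ball with sufficiently small $\|F\|_{3/2}$ has a gauge with $d^*\tilde A=0$ and $\|\tilde A\|_{W^{1,2}}\le C\|F\|_2$. We apply it on a small ball about an axis point and let $\epsilon\to0$. The limit $\tilde A\in W^{1,2}$ is gauge equivalent to $A$ off the axis. Since the axis has zero capacity, $\tilde A$ solves $d_{\tilde A}^*(e^{2\Phi}\tilde F)=0$ weakly on the whole ball.

Adding $d(e^{2\Phi}d^*\tilde A)=0$ gives an elliptic system in divergence form with continuous leading coefficients. Its nonlinear terms lie in $W^{-1,3}$. The local $L^m$ estimates [18] give first $\tilde A\in W^{1,3}$, and then $\tilde A\in W^{1,m}$ for all finite $m$. By (14), $\Phi\in W^{2,m}$, and the Schauder estimates make both fields smooth.

A transition function $U$ between two such gauges satisfies a linear equation for $dU$ with smooth coefficients, so it extends smoothly across the axis. We obtain a smooth connection on a bundle over $\mathbb R^3$, and every such bundle is trivial.

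*Thus $u$ is either the monopole (4) or gauge equivalent to a solution which is smooth on all of $\mathbb R^3$.*

## VI. Properties of the solutions and limiting solution

For each $q_0\in(0,1)$, the limit of the sequence constructed in Section III C has $E<n$ or $q=q_0$. It is therefore not the monopole, and so it is smooth. If its field strength vanished, we would have $f\equiv1$ and $q=1$, whereas $q\le q_0$. This proves (i) and (ii).

The holonomy group is connected, so it is either $SU(2)$ or abelian. In the abelian case the field is an ordinary magnetic field $\mathbf B\in L^2$ with $\nabla\cdot\mathbf B=0$ and $\nabla\times(e^{2\Phi}\mathbf B)=0$. Square integrable fields with vanishing divergence and vanishing curl are orthogonal. This gives $\int e^{2\Phi}\mathbf B^2=0$, which we have just excluded.

Suppose that the solution is spherically symmetric up to gauge. Its centre lies on the axis, since $\Phi$ is nonconstant and decays. Because the holonomy is $SU(2)$, the gauge transformation compensating a rotation is unique up to sign. Its value at the centre defines a homomorphism $SO(3)\to SU(2)/\{\pm1\}$.

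In the gauge (26), the rotation by $\vartheta$ about the axis is compensated by $\exp(-in\vartheta\tau_3/2)$. The transformation $U$ to a smooth gauge has $\partial_\varphi U\to0$ at the axis, since the $d\varphi$ components of both potentials vanish there. So the image of this rotation is conjugate to $\pm\exp(-in\vartheta\tau_3/2)$. For $n\ge2$ the kernel then contains the rotation by $2\pi/n$, but not that by $\pi/n$. This contradicts the simplicity of $SO(3)$ and proves (iii).

Finally let $q_0\to0$. The corresponding solutions belong to $\mathcal C$, since a smooth field strength gives $1-f=O(\rho^2)$. They satisfy (6) and (11), so Sections IV and V apply to any weak limit. Such a limit has $q=0$. By analyticity $f$ vanishes on the whole $\rho$-axis, which is incompatible with Section V C unless the limit is the monopole.

Lower semicontinuity now gives $E\to n$, and both parts of the energy converge separately. Together with the weak convergence of $\nabla\Phi_j$ and the local convergence of $\mu_j$, this proves (iv). Each $\Phi_j$ is bounded while their limit is not, so infinitely many of the gauge invariant functions $\Phi_j$ are distinct. This completes the proof of the theorem.

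## VII. Conclusions

In YMD theory, non-abelian solutions with the symmetries discussed in [4,5] exist as exact, globally regular solutions of finite energy, for every winding number. There are infinitely many for each $n$, and they accumulate at the abelian monopole with $E=n$, as the numerical work [1] indicated.

Some questions remain open. We have proved $E\le n$, while the numerical energies are strictly smaller. We have not determined the node numbers of our solutions or the decay rate of their gauge fields. In particular, we have not proved that they are magnetically neutral or identified them with individual solutions of [1]. Finally, gravity is not included. For its inclusion the present solutions may serve as starting points for a perturbation argument like that proposed in [21] for spherical symmetry.
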